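\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Proximity by boundary compression]{Bicompressible surfaces and
the disk set: a short proof of Scharlemann's proximity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact orientable irreducible $3$-manifold, $N$ a
compressible component of $\bdd M$, and $\V$ the set of essential
curves of $N$ that bound disks in $M$.  For connected surfaces, a
theorem of Scharlemann reads as follows.

\medskip

{\bf Theorem:} Let $Q$ be a separating surface that meets $N$ and has
compressing disks on both sides, any two on opposite sides
intersecting.  Unless $Q$ consists of two nested boundary-parallel
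surfaces joined by a vertical tube, every curve of $\bdd Q \cap N$ is
within distance $1 - \chi(Q)$ of $\V$.

\medskip

We prove the full theorem, in which $Q$ may be disconnected, by one
elementary induction that covers incompressible surfaces as well.  The
proof uses no maximal compressions, no edge slides and no results
about Heegaard splittings.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$, $N$ and $\V$ be as in the abstract, and let $Q$ be a surface
in $M$ with no closed or disk components.  Assume that $Q$ divides $M$
into two sides, that some component meeting $N$ compresses to both
sides, and that compressing disks on opposite sides always intersect.
Scharlemann \cite[Theorem 5.4]{S2} proved that, for each curve $q$ of
$\bdd Q \cap N$, one of the following holds:

\begin{itemize}
\item $d(q, \V) \leq 1 - \chi(Q)$ in the curve complex of $N$;
\item the component of $Q$ containing $q$ is a $\bdd$-parallel annulus;
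\item the components of $Q$ that meet $N$ are incompressible and
$\bdd$-parallel, except for one, which consists of two nested
$\bdd$-parallel surfaces joined by a vertical tube.
\end{itemize}

Scharlemann and Tomova \cite{STo} used this to extend Hartshorn's bound
\cite{Ha} on the distance \cite{He} of a Heegaard splitting, with a
second Heegaard surface in place of an incompressible one.  Li
\cite{L1} and Johnson \cite{Jo} have other proofs of that application,
by comparing sweep-outs.  Boundary compressions of surfaces like $Q$
are studied in \cite[Section 4]{BSS}, \cite[Lemma 3.9]{L2} and
\cite[Section 3]{Ba}, for manifolds with incompressible boundary.  For
the theorem itself, with its exact bound and its description of the
exceptions, we know of no proof but the original.

That proof compresses $Q$ as far as possible to one side and records
the lost tubes by a graph.  It then slides edges of the graph, in the
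tradition of Haken and Casson--Gordon \cite{CG}, on four occasions,
and divides into cases according to the nesting of the compressed
surface.  It also calls on the no-nesting lemma of \cite{S1} to reduce
to connected $Q$, and on an enumeration of the ways to attach two
tunnels to $\bdd$-parallel surfaces.

We replace all of this by the following argument.  Suppose $q$ is far
from $\V$.  If some $\bdd$-compression leaves $Q$ bicompressible, use
induction.  If none does, then:

\begin{itemize}
\item Isotoping a compressing disk for $N$ produces disjoint
$\bdd$-compressing disks on opposite sides of $Q$.  Together they turn
$Q$ into an incompressible surface, which by induction is
$\bdd$-parallel.
\item Near a lowest component of that surface one finds a
$\bdd$-compressing disk and a compressing disk $E$ for $Q$, on
opposite sides, that meet {\em in a single point}.
\item Hence compressing along $E$ alone makes $Q$ incompressible, and
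the one tube that is lost is parallel to an arc in $N$.  The position
of this arc identifies $Q$.
\end{itemize}

The last two steps are the contribution of this note; the other
ingredients have precedents.  The induction on Euler characteristic,
the double $\bdd$-compression and the vertical disks of Lemmas
\ref{lemma:tunnel} and \ref{lemma:tubed} come from \cite{S2}.  Lemma
\ref{lemma:chain} is a discrete form of the sweep-out argument of
\cite{Ga} and \cite{RS}; compare \cite[Lemma 3.2]{Ba}.  A tube parallel
to an arc in the boundary already figures in the treatment of solid
tori in \cite{S1}.  None of these results is assumed here.

\section{Preliminaries and a chain of disks}

Throughout, $M$, $N$ and $\V$ are as above.  Surfaces in $M$ are
compact, orientable and properly embedded, and need not be connected.
A simple closed curve in a surface is {\em essential} if it bounds no
disk there, and a proper arc is essential if it cuts off no disk.  As
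in \cite{S2}, $d$ is distance in the graph whose vertices are the
isotopy classes of essential curves in $N$ and whose edges record
disjointness.  So on a torus, distinct classes are infinitely far
apart.

A {\em compressing disk} for a surface $S$ is a disk in the interior of
$M$ that meets $S$ exactly in its boundary, an essential curve of $S$.
A {\em $\bdd$-compressing disk} is a disk $F$ whose boundary consists
of an essential arc $F \cap S$ of $S$ and an arc $F \cap \bdd M$.
{\em We always require the second arc to lie in $N$.}  The {\em trace}
of a disk $F$ of either kind is $F \cap S$, and $S_F$ denotes the
result of surgery on $S$ along $F$.

\begin{defin}
Let $S$ be a surface with no closed or disk components.  It is a {\em
splitting surface} if $M = X \cup_S Y$ for submanifolds $X$ and $Y$,
its {\em sides}.  A splitting surface is {\em bicompressible} if each
side contains a compressing disk, and {\em weakly incompressible} if
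every compressing disk in $X$ meets every one in $Y$.  Call $S$ {\em
admissible} if it is either incompressible or a bicompressible, weakly
incompressible splitting surface.
\end{defin}

Let $\gamma \subset N$ be an arc meeting $S$ exactly in its ends.
Thicken $\gamma$ in $M$ to a solid half-cylinder that meets $S$ in its
two end half-disks, and exchange these for the rest of its frontier.
This is {\em tunneling}, and we write $S + \gamma$ for the result.
{\em Tubing} is the same operation for an arc in the interior of $M$,
with a whole cylinder.

If $F$ is a $\bdd$-compressing disk, then $\chi(S_F) = \chi(S) + 1$ and
$\bdd S_F$ can be pushed off $\bdd S$.  Moreover $S = S_F + \gamma$ for
a tunnel with cross-section $F$.  If $S$ has sides then so does $S_F$:
a neighborhood of $F$ changes sides, so $\gamma$ lies on the side
opposite to the one that contained $F$.  The tunnel can be made
arbitrarily thin, and cutting a surface along an arc does not affect
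whether a curve missing the arc is essential.  Thus, up to isotopy,
{\em the compressing disks for $S_F$ are the compressing disks for $S$
that miss $F$}.  In particular, incompressibility and weak
incompressibility pass from $S$ to $S_F$.

\begin{lemma} \label{lemma:basic}
Let $S$ be admissible.
\begin{enumerate}
\item No compressing disk has boundary parallel to a curve of $\bdd S$.
Hence $\bdd S$ is essential in $\bdd M$, and $\chi(S) < 0$ if $S$ is
bicompressible.
\item Compressing disks on opposite sides meet in at least two points.
\item If $S$ is bicompressible, each $\bdd$-compressing disk $F$ misses
some compressing disk on its own side.
\item Let $\gamma$ be an arc with ends on $\bdd S$ and interior in a
component $C$ of $N - \bdd S$.  If banding $\bdd S$ along $\gamma$
creates an inessential curve, then $\gamma$ cuts a disk from $C$, or
$C$ is an annulus spanned by $\gamma$.
\end{enumerate}
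\end{lemma}

\begin{proof}
(1) Such a disk could be made disjoint from one on the other side.  An
innermost inessential curve of $\bdd S$ would provide such a disk, as
would a compression of an annulus component.

(2) If the boundaries cross once, their union has a punctured torus
neighborhood.  Its boundary is essential, since $S$ has no closed
component.  It misses one disk and bounds a band sum of two copies of
the other, contrary to weak incompressibility.

(3) Take a compressing disk on that side meeting $F$ minimally.  Any
intersection could be reduced by surgery along an innermost circle of
$F$, or along an outermost arc cutting off a subdisk away from $N$.
In the latter case one of the two new disks still has essential
boundary.

(4) Push the curve into $C - \gamma$.  By (1) the disk it bounds misses
$\bdd S \cup \gamma$.  So cutting $C$ along $\gamma$ leaves a disk
component, which abuts either one side of $\gamma$ or both.
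\end{proof}

\begin{lemma} \label{lemma:chain}
Let $S$ be admissible, and suppose every curve in $\V$ meets $\bdd S$.
If $S$ is incompressible, it has a $\bdd$-compressing disk.  If $S$ is
bicompressible, there are disjoint disks $F_X \subset X$ and $F_Y
\subset Y$, each a compressing or $\bdd$-compressing disk.
\end{lemma}

\begin{proof}
Among disks $D$ transverse to $S$ with $\bdd D \in \V$, call those that
minimize $|\bdd D \cap \bdd S|$ {\em efficient}.  We first observe that
an efficient disk $D$ contains the trace of a compressing or
$\bdd$-compressing disk.

Surgery on $D$ along innermost disks of $S$ removes all circles of $D
\cap S$ that are inessential in $S$.  This fixes $\bdd D$ and only
deletes components of $D \cap S$.  If a circle remains, one innermost
in $D$ bounds a compressing disk.  Otherwise $D \cap S$ is a non-empty
set of arcs.  These are essential in $S$: surgery along an outermost
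inessential one would give two disks meeting $\bdd S$ less often, one
of them with boundary in $\V$.  So an arc outermost in $D$ cuts off a
$\bdd$-compressing disk.  This proves the observation, and with it the
first assertion.

Now let $E_X \subset X$ and $E_Y \subset Y$ be compressing disks.
Either one can be shrunk off an efficient disk $D$ by an ambient
isotopy supported in the interior of $M$.  Applying the inverse
isotopies to $D$, while $S$ stays put, gives an isotopy of disks $D_t$,
$0 \leq t \leq 1$, fixed near $\bdd M$, with $D_0 \cap E_X = D_1 \cap
E_Y = \emptyset$.

Each $D_t$ has an efficient parallel copy disjoint from it, and hence
disjoint from $D_s$ for all $s$ near $t$.  By compactness there are $0
= t_0 < \dots < t_n = 1$ and efficient disks $D'_i$ disjoint from
$D_{t_{i-1}} \cup D_{t_i}$.  After a small perturbation the $D_{t_i}$
are efficient too, and consecutive terms of
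$$E_X,\ D_{t_0},\ D'_1,\ D_{t_1},\ \dots,\ D'_n,\ D_{t_n},\ E_Y$$
are disjoint.  Replace each efficient disk by a compressing or
$\bdd$-compressing disk whose trace it contains.  The new sequence
begins in $X$ and ends in $Y$, so two consecutive terms lie on opposite
sides.  Their traces are disjoint, and therefore so are the disks.
\end{proof}

\section{The model surfaces and their tunnels}

Fix a collar $N \times [0,1]$ of $N = N \times \{0\}$, and regard the
second coordinate as height.

\begin{defin}
Consider a finite, possibly empty, family of compact connected
subsurfaces of $N$ such that, of any two, either one lies in the
interior of the other or they are disjoint.  The {\em children} of a
member $P$ are the maximal members properly contained in it.  If $P$
lies in exactly $k$ members, counting itself, its {\em height} is $h(P)
= 2^{-k}$.  Its {\em sheet} $\widehat P$ is the frontier in $M$ of the
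{\em box} $P \times [0, h(P)]$.  The union of the sheets is a {\em
stack}.

If $P_0$ is a child of $P_1$ and $p$ is an interior point of $P_0$,
tubing the stack along $\{p\} \times [h(P_0), h(P_1)]$ gives a {\em
tubed stack}.  A surface is {\em standard} if, after an ambient
isotopy, it meets the collar in a stack or a tubed stack.
\end{defin}

When the curves of $\bdd P_0 \cup \bdd P_1$ are essential, the tubed
component is what \cite{S2} calls a {\em tube-spanned recessed collar}.
As in the definition given there, $P_1 = N$ is not excluded.  Moving
$p$ changes a tubed stack only by isotopy.  The meridian of the tube is
a compressing disk, so an incompressible standard surface has no tube.

\begin{lemma} \label{lemma:sheet}
If $\bdd P$ is essential in $N$ and $\widehat P$ is compressible in
$M$, then some curve in $\V$ misses $\bdd P$.
\end{lemma}

\begin{proof}
The box is a product $\widehat P \times I$, so the compressing disk
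lies outside it.  Extend the disk through the product.  Its boundary
becomes a curve that is essential in $P$, hence in $N$.
\end{proof}

Let $\gamma \subset N$ be an arc meeting a stack exactly in its ends.
The smallest member containing $\gamma$, if there is one, is the {\em
roof} of $\gamma$.  The {\em type} of $\gamma$ is the number of its
ends on the boundary of the roof, and is $0$ if there is no roof.

An arc of type $0$ runs outside two members $P', P''$ of equal height,
perhaps the same member, and joins them.  Raising the tunnel to that
height gives the stack in which $P'$ and $P''$ are replaced by their
union with a band along $\gamma$.  A tube, if present, is not
disturbed.  So {\em a tunnel of type $0$ takes stacks to stacks and
tubed stacks to tubed stacks}.  The other types create compressions.

\begin{lemma} \label{lemma:tunnel}
Let $\Sigma$ be a stack with essential boundary and $\gamma$ an arc of
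type $1$ or $2$ with roof $P$.  Then $\Sigma + \gamma$ has a
compressing disk $G$ lying just beneath $\widehat P$, vertically over a
proper arc $a$ of $P$.
\begin{itemize}
\item For type $2$, $\bdd G$ lies on $\widehat P$ and the tunnel, and
runs over the tunnel once.
\item For type $1$, let $P'$ be the child of $P$ on which $\gamma$
ends, and let $b$ be any essential simple loop in $P'$ based at that
end.  We can arrange that $\bdd G$ lies on $\widehat P$, the tunnel and
$\widehat{P'}$, and follows $b$ on $\widehat{P'}$.
\end{itemize}
\end{lemma}

\begin{proof}
For type $2$ let $a = \gamma$.  For type $1$ let $a$ run along
$\gamma$, around $b$, and back along a parallel copy of $\gamma$.  Let
$G$ be the part of $a \times [0, h(P)]$ above the tunnel and, for type
$1$, above the box of $P'$.  In the first case $\bdd G$ is essential
because it crosses the tunnel once.  In the second, collapsing
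$\widehat P$ and the tunnel to a point takes $\bdd G$ to the
non-contractible loop $b$.
\end{proof}

We will twice use the following remark.  If $e$ is a proper arc in a
connected surface other than a disk, then some essential simple closed
curve meets $e$ at most once.  Indeed, take a dual curve if $e$ does
not separate, and otherwise a curve on a side of $e$ that is not a
disk.  If $e$ is essential, neither side is a disk, so the curve can be
made to pass through any given point off $e$.

\begin{lemma} \label{lemma:tubed}
Suppose $S$ and $S + \gamma$ are admissible and $S$ meets the collar in
a tubed stack.  Then $\gamma$ has type $0$.
\end{lemma}

\begin{proof}
Suppose not.  Ignore the tube for a moment and take $P$, $a$ and $G$
from Lemma \ref{lemma:tunnel}; for type $1$, let $b$ run very close to
$\bdd P'$.  Choose an essential curve $c$ in $P_0$ transverse to $a$,
and meeting $a$ at most once if $P = P_0$.  Put the tube over a point
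of $c - a$.  Then $G$ is a compressing disk for $S + \gamma$ that
misses the meridian disk $\mu$ of the tube.  So $G$ and $\mu$ lie on
the same side.

The part of $c \times [h(P_0), h(P_1)]$ outside the tube is a
compressing disk $E$ on the other side; its boundary is essential by
the collapsing argument just given.  Since $E$ lies just beneath
$\widehat{P_1}$, we have $P \neq P_1$.  If $P = P_0$, then $G$ meets
$E$ at most once, by the choice of $c$.  For any other $P$, $\bdd G$
misses $\widehat{P_0}$ and can meet $\widehat{P_1}$ only over a thin
collar of $\bdd P_1$, so $G$ misses $E$.  Either way Lemma
\ref{lemma:basic}(2) is violated.
\end{proof}

\section{A distant surface is standard}

We can now state the theorem precisely.

\begin{thm}[Scharlemann] \label{thm:main}
Let $Q$ be a bicompressible, weakly incompressible splitting surface in
$M$, some bicompressible component of which meets $N$.  For each
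component $q$ of $\bdd Q \cap N$, one of the following holds:
\begin{itemize}
\item $d(q, \V) \leq 1 - \chi(Q)$;
\item the component of $Q$ containing $q$ is a $\bdd$-parallel annulus;
\item $Q$ has a component that is a tube-spanned recessed collar, and
every other component that meets $N$ is incompressible and
$\bdd$-parallel.
\end{itemize}
\end{thm}

The statement suited to induction is this.

\begin{prop} \label{prop:main}
Let $S$ be admissible but not standard.  Then $d(q, \V) \leq 1 -
\chi(S)$ for at least one component $q$ of $\bdd S \cap N$, and for
every one that does not lie on a $\bdd$-parallel annulus component of
$S$.
\end{prop}

\noindent {\bf Proof of Theorem \ref{thm:main}:} Suppose the first two
conclusions fail.  By the proposition, $Q$ is standard.  By Lemma
\ref{lemma:basic}(1), $\bdd Q$ is essential and $d(q, \V) \geq 2 -
\chi(Q) \geq 3$.  So by Lemma \ref{lemma:sheet} each component of $Q$
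that is a sheet is incompressible.  The bicompressible component is
therefore not a sheet, and must be a tubed pair of sheets. \qed

\bigskip

\noindent {\bf Proof of Proposition \ref{prop:main}:} We induct on
$-\chi(S) \geq 0$; the argument includes the initial case.

Call an annulus component {\em empty} if it is parallel into $N$
through a solid torus that misses the rest of $S$.  Compressing disks
can be pushed off this solid torus, so deleting the annulus leaves an
admissible surface of the same Euler characteristic.  (If $S$ has
sides, the solid torus changes sides.)  Were that surface standard, $S$
would be too, with one more sheet.  So it is not standard, and in
particular it still meets $N$.

It therefore suffices to assume that $S$ is admissible, has no empty
annulus, and has a boundary curve $q \subset N$ with
$$d(q, \V) \geq 2 - \chi(S),$$
and to show that $S$ is standard.  Every curve in $\V$ meets $q$, so
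Lemma \ref{lemma:chain} applies.  The inductive hypothesis and Lemma
\ref{lemma:sheet} give, respectively:

\begin{itemize}
\item[(A)] If $S'$ is admissible, $\chi(S') = \chi(S) + k$ with $k >
0$, and all curves of $\bdd S' \cap N$ are within distance $k$ of $q$,
then $S'$ is standard.
\item[(B)] If $\chi(S) < 0$, then a sheet is incompressible whenever
its boundary is non-empty, is essential and can be isotoped off $q$.
\end{itemize}

\medskip

{\bf Case 1:} $S$ is incompressible, or $S_F$ is bicompressible for
some $\bdd$-compressing disk $F$.

If $S$ is incompressible, take $F$ from Lemma \ref{lemma:chain}.  We
check that $S_F$ has no disk component.  Such a disk would come from an
annulus $A$ of $S$, and its boundary would be inessential because $d(q,
\V) \geq 2$.  By Lemma \ref{lemma:basic}(4), $\bdd A$ would bound an
annulus component $C$ of $N - \bdd S$ spanned by $F \cap N$.  Surgery
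on $A \cup C$ along $F$ gives a sphere, which bounds a ball, so $A$
would be parallel to $C$.  As $S$ has no closed components, $A$ would
be empty.

Thus $S_F$ is admissible, $\chi(S) < 0$, and $S_F$ is standard by (A).
Write $S = S_F + \gamma$.  It is enough to see that $\gamma$ has type
$0$.  If $S_F$ has a tube, this is Lemma \ref{lemma:tubed}.  If it has
none and $\gamma$ has type $1$ or $2$, then Lemma \ref{lemma:tunnel}
gives a compressing disk $G$ for $S$ in the collar.  Then $S_F$ is
bicompressible, and by (B) the boundaries of its compressing disks lie
outside the collar.  One of these disks is opposite $G$ and disjoint
from it, a contradiction.

\medskip

{\bf Case 2:} $S$ is bicompressible, but no $\bdd$-compression of $S$
is.

Now $\chi(S) < 0$, and Lemma \ref{lemma:basic}(3) implies:

\begin{itemize}
\item[($*$)] Every $\bdd$-compressing disk meets every compressing disk
on the opposite side.
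\end{itemize}

So the disks $F_X, F_Y$ of Lemma \ref{lemma:chain} are both
$\bdd$-compressing disks.  Every compressing disk meets one of them,
and so has its boundary on a component of $S$ that meets $N$.  By Lemma
\ref{lemma:basic}(3), any $\bdd$-compression of $S$ therefore has a
compressible component that meets $N$.  With (B), this gives:

\begin{itemize}
\item[(C)] No single $\bdd$-compression of $S$ yields a surface that
meets the collar in a stack with essential boundary.
\end{itemize}

\medskip

{\bf Claim:} There are a compressing disk and a $\bdd$-compressing disk
for $S$, on opposite sides, whose traces cross exactly once.

{\bf Proof of claim:} By ($*$) it suffices to find such disks meeting
at most once.  Let $T$ be the result of $\bdd$-compressing $S$ along
both $F_X$ and $F_Y$.  By ($*$), $T$ is incompressible.

Suppose first that $T$ has a disk component, abutting the trace of
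$F_X$, say.  In $S_{F_Y}$ this trace either cuts off a disk or spans an
annulus component.  So any simple closed curve in $S_{F_Y}$ can be
isotoped to meet it at most once.  Apply this to the boundary of a
compressing disk in $Y$ that misses $F_Y$, and the claim follows.

So assume that $T$ is admissible.  We show that it is standard.  If
$S_{F_X}$ or $S_{F_Y}$ has an essential boundary curve in $N$, that
curve can be isotoped off each of $q$ and $\bdd T$, and (A) applies.
If neither does, then by Lemma \ref{lemma:basic}(4) both $N \cap X$ and
$N \cap Y$ are annuli, so $N$ is a torus.  Were $T$ not standard,
induction would put a curve of $\bdd T$ at finite distance from $\V$,
hence in $\V$.  An innermost circle argument rules this out, since $T$
is incompressible and has no disk components.

Thus we may assume that $T$ meets the collar in a stack.  We recover
$S$ by tunneling along two disjoint arcs on opposite sides of $T$.  If
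either has type $2$, the disk $G$ of Lemma \ref{lemma:tunnel} meets the
cross-section of that tunnel once, and we are done.  So suppose neither
does.  Then neither arc lies in a member of least height, since such
members have no children.

Let $P'$ be a member of least height and $e$ an essential arc in $P'$
with ends away from the tunnels.  Then $F = e \times [0, h(P')]$ is a
$\bdd$-compressing disk for $S$.  By ($*$) it meets a compressing disk,
so by (B) the sheet $\widehat{P'}$ is not a component of $S$.  Hence
one of the two arcs, say $\gamma$, ends on $\bdd P'$.

If $\gamma$ had type $0$, it would join $P'$ to a member $P''$, also of
least height.  The second arc is on the other side of $T$, so it could
reach $\bdd P' \cup \bdd P''$ only from inside $P'$ or $P''$; thus it
misses these curves.  Every boundary curve of $T + \gamma$ would then
be a boundary curve of $T$ or of $S$, and so be essential.  But $T +
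\gamma$ is $S_{F_X}$ or $S_{F_Y}$, so this contradicts (C).

Hence $\gamma$ has type $1$.  Apply Lemma \ref{lemma:tunnel} with a
loop $b$ that meets $e$ at most once.  The disk $G$ lies just above
$\widehat{P'}$, the disk $F$ lies just beneath it, and they meet at
most once.  This proves the claim.

\medskip

Let $E \subset X$, say, be the compressing disk of the claim, and $F
\subset Y$ the $\bdd$-compressing disk.  Put $\gamma = F \cap N$.  The
surface $S$ is obtained from $S_E$ by adding a tube with meridian $E$.
Since $F$ runs over the tube once, it extends to a rectangle whose
sides are the core of the tube, $\gamma$, and two arcs in $S_E$.
Sliding the core across this rectangle, we may take it to be $\gamma
\times \{\epsilon\}$ for $\epsilon$ as small as we like, with $F$ the
strip beneath the tube.  In particular $S_F = S_E + \gamma$.

The surface $S_E$ has no disk component, by Lemma \ref{lemma:basic}(1).
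It has no closed component, since the trace of $F$ joins both sides of
$\bdd E$ to $\bdd S$.  For small $\epsilon$, a compressing disk for
$S_E$ would be one for $S$ that misses both $E$ and $F$.  It could lie
neither in $Y$, by weak incompressibility, nor in $X$, by ($*$).  So
$S_E$ is incompressible.  Since $\bdd S_E = \bdd S$, (A) lets us assume
that $S_E$ meets the collar in a stack.

Let $C$ be the closure of the component of $N - \bdd S$ that contains
the interior of $\gamma$.  If $\gamma$ has type $0$, then by (C) the
surface $S_F = S_E + \gamma$ has an inessential boundary curve, and
Lemma \ref{lemma:basic}(4) applies.  This leaves three possibilities.

\begin{itemize}
\item {\em $\gamma$ has type $2$, or cuts a disk $\Delta$ from $C$.}
Take the vertical disk over $\gamma$ between the tube and the sheet
above it, or the part of $\Delta \times \{\epsilon\}$ outside the tube.
This is a compressing disk in $Y$ that meets $E$ once, contrary to
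Lemma \ref{lemma:basic}(2).

\item {\em $\gamma$ has type $1$.}  Extend $\gamma$ slightly into the
child on which it ends.  In the vertical strip over the extended arc,
slide the two ends of the tube onto the tops of their boxes until the
tube is vertical.  So $S$ is standard.

\item {\em $\gamma$ has type $0$ and spans an annulus $C = c \times
[-1,1]$.}  Let $P', P''$ be the members on either side of $C$, perhaps
equal, and let $h$ be their height.  The part of $Y$ in the gap $C
\times [0,h]$ between their boxes is $W \times [-1,1]$, where $W$ is
the annulus $c \times [0,h]$ with one hole, made by the tube.  Widen
the tube until $W$ consists only of $c \times [0, h/2]$, a thin collar
of $c \times \{h\}$, and a narrow vertical strip joining them.  After
thickening by $[-1,1]$, the first piece is a box over $C$, the
underside of the second joins the tops of the two boxes, and the third
is a vertical solid tube.  So we have a stack in which $P' \cup C \cup
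P''$ is one member, with its sheet tubed to that of a new child $C$.
Again $S$ is standard. \qed
\end{itemize}

\bigskip

{\bf Remark:} The last step may produce $P_1 = N$, and the theorem
would be false if this were forbidden.  We give the reason, although
nothing above depends on it.  Let $M$ be a handlebody of genus at least
two and $c$ a non-separating curve with $d(c, \V) > 3 - \chi(N)$; such
curves exist by \cite{He}.  Let $Q$ be the tubed stack with $P_1 = N$
and $P_0$ an annulus about $c$.  Then $d(c, \V) > 1 - \chi(Q)$.  Since
$\bdd Q$ is two copies of $c$, $Q$ has no description with $P_1 \neq
N$.  It remains to see that $Q$ is weakly incompressible.

Take $\mu \subset X$ and $E \subset Y$ as in Lemma \ref{lemma:tubed}.
The side $Y$ is a product with a single $1$-handle dual to $E$, so its
only compressing disks are $E$ and band sums of two copies of $E$.  If
one of these missed a compressing disk in $X$, then $E$ would miss some
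compressing disk $D \subset X$.  (If the punctured torus cut off by a
band sum compresses in $X$, its boundary bounds a disk in $X$.)  Choose
such a $D$ to meet $\mu$ minimally.  Now $\mu$ cuts $X$ into a copy of
$M$ and a solid torus, and cuts $\bdd E$ into two arcs that close up
across $\mu$ to copies of $c$.  Consider the boundary of an outermost
piece of $D - \mu$, or of $D$ itself if it misses $\mu$.  This curve
meets the copy of $c$ at most once, and misses the longitudinal annulus
$P_0$ of the solid torus.  So in whichever of the two boundary surfaces
it lies, it bounds a disk that misses $c$ and $P_0$.  That disk either
reduces $D \cap \mu$ or shows that $\bdd D$ is inessential in $Q$, a
contradiction.

\end{document}
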